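\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}
\newcommand{\Mb}{\overline M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Max}{\operatorname{Max}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Geodesics in the space of Sasakian metrics]{Sharp endpoint regularity for the geodesic equation in the space of Sasakian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper concerns the degenerate complex Monge-Amp\`ere equation that governs geodesics in the space of Sasakian metrics. Guan and Zhang \cite{GZ} solved its Dirichlet problem with bounded Laplacian, and Chu \cite{Chu} later bounded the full Hessian. Both estimates depend on three derivatives of the endpoints. We find the exact modulus of continuity of the second derivatives that is needed. We also show that geodesics inherit the regularity of rougher endpoints, and we admit more degenerate right hand sides.

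Let $(M,\xi,\eta,\Phi,g)$ be a compact connected Sasakian manifold of dimension $2n+1$. A function is \emph{basic} if it is invariant under the flow of the Reeb field $\xi$. Put $\omega=d\eta$ and $\omega_\varphi=\omega+\sqrt{-1}\partial_B\bar\partial_B\varphi$. The space $\mathcal H$ consists of the smooth basic $\varphi$ with $\omega_\varphi>0$ on $\ker\eta$. Each of them determines a Sasakian metric $g_\varphi$. On $\Mb=M\times[0,1]$ consider
\begin{equation}\label{eq}
\Big(\varphi_{tt}-\frac14|d_B\varphi_t|^2_{g_\varphi}\Big)\,\eta\wedge\omega_\varphi^n=F\,\eta\wedge\omega^n,\qquad
\varphi|_{t=0}=\varphi_0,\quad \varphi|_{t=1}=\varphi_1 .
\end{equation}
Geodesics correspond to $F=0$. The perturbed equation that Guan and Zhang study on the K\"ahler cone is \eqref{eq} with $F=\epsilon f/r^2$ and $r=1+t/2$.

The estimate of \cite{GZ} bounds the Laplacian of $\varphi$ in terms of $\|F^{1/n}\|_{C^{1,1}}$ and $\|\varphi_j\|_{C^{2,1}}$. Chu's Hessian estimate asks that $F^{1/(n+1)}$ be Lipschitz and semiconvex, and it uses the boundary estimate of \cite{GZ}. The K\"ahler counterparts are due to Chen \cite{Chen}, B{\l}ocki \cite{Bl} and Chu-Tosatti-Weinkove \cite{CTW}. There $C^{1,1}$ cannot be improved to $C^2$, even for smooth endpoints \cite{LV,DL}. For rough K\"ahler endpoints, He \cite{He} bounded the Laplacian in the space directions, and Berman \cite{Be} bounded the spatial Hessian in the polarized case.

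\begin{defi}
A \emph{modulus} is a concave increasing continuous function $\varpi$ on $[0,\infty)$ with $\varpi(0)=0$. It is \emph{Dini} if $\int_0^1\varpi(r)\,dr/r<\infty$. The class $C^{2,\varpi}$ consists of the functions whose second derivatives have modulus of continuity $O(\varpi)$.
\end{defi}

Our main result is the following. Solutions of class $C^{1,1}$ are defined in Section 2.

\begin{thm}\label{T1}
Let $p>n$, and let $F\ge0$ be basic with $F^{1/p}\in C^{1,1}(\Mb)$. Let $\varpi$ be Dini, and let $\varphi_0,\varphi_1\in C^{2,\varpi}(M)$ be basic with $\omega_{\varphi_j}\ge\lambda\omega$ for some $\lambda>0$. Then \eqref{eq} has a unique $C^{1,1}$ solution, and
\[
\|\varphi\|_{C^{1,1}(\Mb)}\le C .
\]
Here $C$ depends only on $M,p,\varpi,\lambda$ and upper bounds for $\|F^{1/p}\|_{C^{1,1}}$ and $\|\varphi_j\|_{C^{2,\varpi}}$.
\end{thm}

In particular, endpoints of class $C^{2,\gamma}$ suffice, for any $\gamma>0$. For $p<n+1$ the function $F^{1/(n+1)}$ need not be semiconvex, so Chu's estimate does not apply. (His one-sided hypothesis is not contained in ours either.)

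The next theorem treats rougher endpoints, which may also be degenerate. Weak geodesics are recalled in Section 6, and $\nabla$ denotes differentiation on $M$.

\begin{thm}\label{T2}
Let $\varphi$ be the weak geodesic joining basic functions $\varphi_0,\varphi_1$ with $\omega_{\varphi_j}\ge0$, and let $0<\gamma\le1$.
\begin{enumerate}
\item If $\varphi_0,\varphi_1\in C^{0,\gamma}(M)$, then $\varphi\in C^{0,\gamma}(\Mb)$.
\item If $\varphi_0,\varphi_1\in C^{1,\gamma}(M)$, then $\varphi(\cdot,t)$ is bounded in $C^{1,\gamma}(M)$ uniformly in $t$, and $\varphi\in C^{1,\gamma}_{\rm loc}(M\times(0,1))$.
\item If $\varphi_0,\varphi_1\in C^{1,1}(M)$, then almost everywhere
\[
|\nabla^2\varphi|\le C,\qquad |\nabla\varphi_t|^2+\varphi_{tt}\le\frac{C}{t(1-t)},
\]
where $C$ depends only on $M$ and $\|\varphi_j\|_{C^{1,1}}$.
\end{enumerate}
\end{thm}

Part (1) is analogous to the H\"older regularity of envelopes in \cite{LPT}. One might hope that $C^{1,1}$ endpoints give a geodesic in $C^{1,1}(\Mb)$. This is false. The Dini condition, the strict positivity and the rate $1/t$ are all sharp.

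\begin{thm}\label{T3}
Suppose that $M$ is quasi-regular, that is, all Reeb orbits are closed.
\begin{enumerate}
\item For every modulus $\varpi$ that is not Dini, there are basic $\varphi_0,\varphi_1\in C^{2,\varpi}$ with $\omega_{\varphi_j}>0$ whose geodesic is not in $C^{1,1}(\Mb)$.
\item There are smooth basic $\varphi_0,\varphi_1$ with $\omega_{\varphi_j}\ge0$ whose geodesic is not in $C^1(\Mb)$, and for which $t\varphi_{tt}$ does not tend to $0$ uniformly as $t\to0$.
\item For $0<p<n$ the estimate of Theorem \ref{T1} fails, even for fixed endpoints in $\mathcal H$.
\end{enumerate}
\end{thm}

We do not know whether Theorem \ref{T1} holds at the remaining exponent $p=n$. The proofs apply equally to compact K\"ahler manifolds, with \cite{Chen} in place of Theorem A below. To our knowledge the three theorems are new there too, apart from the results on space derivatives just mentioned.

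We estimate the Hessian through finite differences taken along holomorphic families of maps. This idea goes back to Bedford and Taylor \cite{BT} and is close to Krylov's method \cite{Kr}. The new step is to maximize over the size of the difference as well, with a weight that favors larger sizes. This forces a lower bound on the complex Hessian at the maximum point, which is what allows every $p>n$. At the boundary we use one barrier for each dyadic scale of the data.

Section 2 sets up the equation. Sections 3--5 contain the a priori estimates and the proof of Theorem \ref{T1}. Theorem \ref{T2} is proved in Section 6 and Theorem \ref{T3} in Section 7. An approximation lemma is proved in the appendix.

\section{The Monge-Amp\`ere equation in foliated charts}

Fix finitely many foliated charts $(x,z)\in I\times B_4$, where $B_r\subset\mathbb C^n$ is the ball of radius $r$. We take each chart relatively compact in a larger one, and we require that the sets $I\times B_1$ cover $M$. In each chart $\xi=\partial_x$ and $\omega=\sqrt{-1}\partial\bar\partial\rho(z)$, and basic functions depend on $z$ only. We write $D$ for Euclidean differentiation in $z$. For basic functions, $|D\varphi|$ is comparable to $|\nabla\varphi|$, and $|D\varphi|+|D^2\varphi|$ to $|\nabla\varphi|+|\nabla^2\varphi|$.

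Put $t=z^0+\bar z^0$, $u=\rho+\varphi$ and $N=n+1$. Indices $i,j$ run from $1$ to $n$, and $a,b$ from $0$ to $n$. Then \eqref{eq} reads
\begin{equation}\label{ma}
\det G=F\det(\rho_{i\bar j}),\qquad G=(u_{a\bar b}).
\end{equation}
A \emph{$C^{1,1}$ solution} is a basic $\varphi\in C^{1,1}(\Mb)$ with the given boundary values such that, in every chart, $u$ is plurisubharmonic in $(z^0,z)$ and \eqref{ma} holds almost everywhere. We use the following part of the main theorem of \cite{GZ}.

\begin{thmA}
If $F>0$ is smooth and basic and $\varphi_0,\varphi_1\in\mathcal H$, then \eqref{eq} has a smooth basic solution on $\Mb$ with $G>0$.
\end{thmA}

Until the proof of Theorem \ref{T1}, $\varphi$ is such a solution and $F=k^p$ with $p>n$. Unless more is said, the positive constants $c,C$ depend only on $M$, $p$ and upper bounds for $\|k\|_{C^2(\Mb)}$ and $\sup|\varphi_j|$. Set
\[
L=u^{a\bar b}\partial_a\partial_{\bar b},\qquad \cT=u^{i\bar j}\rho_{i\bar j},\qquad \cS=u^{0\bar0},\qquad \cE=\cT+\cS,
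\]
where $(u^{a\bar b})$ is the inverse of $G$. These do not depend on the chart, and $\cE$ is comparable to $\tr G^{-1}$. We have $L\varphi=N-\cT$, and $Lb=b''\cS$ for a function $b(t)$.

\begin{lem}\label{alg}
For all $A,B>0$ and every unit vector $e\in\mathbb C^{N}$,
\begin{gather}
A\cT+B\cS\ge N(A^nB/F)^{1/N},\qquad \cE\ge c\,(u_{e\bar e}/F)^{1/n},\label{amgm}\\
\varphi_{tt}\,\cS\le u^{i\bar j}u_{i\bar j},\label{schur}\\
|\nabla k|^2\le Ck,\qquad 1+|\nabla\log F|\le CF^{-1/N}\le C\cE .\label{dF}
\end{gather}
Moreover $t|(\log F)_t|\le CF^{-1/N}$ for $t\le\frac12$.
\end{lem}

\begin{proof}
Both parts of \eqref{amgm} follow from the arithmetic-geometric mean inequality. For the second, apply it to the $n$ largest eigenvalues of $G^{-1}$. Next, the $a=b=0$ entry of $G^{-1}G=I$ gives $u^{0\bar j}u_{0\bar j}=1-\varphi_{tt}\cS$. Taking the trace then gives $u^{i\bar j}u_{i\bar j}=n-1+\varphi_{tt}\cS$, which implies \eqref{schur}.

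Since $k>0$, Taylor's formula gives $|\nabla k|\le C\sqrt k$ on the closed manifold $M$. It also gives $|k_t|\le C\sqrt k+k/t$ for $t\le\frac12$. Finally, $k^{-1/2}\le CF^{-1/N}$ because $p/N\ge\frac12$.
\end{proof}

Fix $B=1+5^N\sup F$ and put $\psi=\varphi-Bt^2$. By \eqref{amgm}, $\frac12(\cT+B\cS)\ge N+3$. Hence
\begin{equation}\label{Lpsi}
L\psi\le-\tfrac12\cE-3 .
\end{equation}
So $\psi$ has no interior minimum. As $\varphi$ is convex in $t$, it follows that $|\varphi|\le C$.

To pass between charts we use weights, in the spirit of the gluing in \cite{De,BK}. Given $\Theta\ge1$, by \eqref{Lpsi} we can choose $A=C\Theta\ge\Theta$ so that in every chart
\begin{equation}\label{Psi}
\Psi=\Theta|z|^2+A\psi\qquad\text{satisfies}\qquad L\Psi\le-\cE-3A .
\end{equation}

We also use the regularized maximum $\Max_d$, $d>0$, of \cite[Lemma I.5.18]{De}. It is smooth, convex and nondecreasing in each entry, and it commutes with adding a constant to all entries. It lies between $\max$ and $\max+d$, and its second derivatives are $O(1/d)$. An entry that is at least $2d$ below the largest may be omitted.

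\section{$C^1$ estimate}

\begin{pro}\label{grad}
$\displaystyle\sup_{\Mb}|\nabla\varphi|\le C\big(1+\max_j\sup_M|\nabla\varphi_j|\big)$.
\end{pro}

\begin{proof}
Maximize $|\partial_zu|e^{-\Psi}$ over all charts, $|z|\le2$ and $0\le t\le1$. Let $P$ be a maximum point and $W=|\partial_zu|(P)$, which we may assume positive. It suffices to bound $W$, and this is immediate if $t\in\{0,1\}$.

Suppose $|z|=2$. The same point has $|z|<1$ in another chart. There the corresponding quantity $W'$ satisfies $W'\le e^{-3\Theta}W$, by maximality. Also $W\le C_0(W'+1)$, with $C_0$ depending only on the charts. Fixing $\Theta$ large gives $W\le C$.

In the remaining case, rotate $z$ so that $u_1(P)=W$. Let $\chi$ be the holomorphic affine function of $(z^0,z)$ with $\chi(P)=0$ and $\chi_a=-2\Psi_a(P)$. Near $P$,
\[
\re(e^\chi u_1)\le W\exp\big(\Psi-\Psi(P)+\re\chi\big).
\]
Equality holds at $P$, where the exponent has a critical point. So at $P$
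\[
\re\big(\partial_1\log\det G+\chi_1\big)=L\re(e^\chi u_1)\le W\,L\Psi\le-W(\cE+3A).
\]
We have $|\partial_1\log\det G|\le C\cE$ by \eqref{dF}, and $|\chi_1|\le2AW+CA$. Therefore $W(\cE+A)\le C(\cE+A)$.
\end{proof}

Now suppose that $\omega_{\varphi_j}\ge\lambda\omega$. For $B'$ large, $(1-t)\varphi_0+t\varphi_1-B't(1-t)$ is a subsolution, so it lies below $\varphi$. Convexity in $t$ then gives
\begin{equation}\label{phit}
|\varphi_t|\le C,
\end{equation}
where $C$ also depends on $\lambda$ and $\|\varphi_j\|_{C^1}$.

\section{$C^{1,1}$ boundary estimate}

In this section constants may depend on all the data listed in Theorem \ref{T1}.

\begin{pro}\label{bdry}
Let $K^2=1+\sup_{\Mb}\varphi_{tt}$. For every $\epsilon>0$ we have $\varphi_{tt}\le\epsilon K^2+C_\epsilon$ on $\partial\Mb$.
\end{pro}

\begin{proof}
By symmetry it suffices to consider $t=0$. There \eqref{eq} gives $\varphi_{tt}\le C(1+|\nabla\varphi_t|^2)$. So it is enough to prove, for $0<\delta\le\frac12$, that
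\begin{equation}\label{mixed}
|\nabla\varphi_t|\le C_\delta+CK\int_0^\delta\frac{\varpi(r)}r\,dr\qquad\text{at }t=0 .
\end{equation}

\emph{Two barriers.} We have $L(\varphi_0-\varphi)\ge\lambda\cT-N$ and $L(t\varphi_t)=2+t(\log F)_t$. By Lemma \ref{alg} and \eqref{phit}, for $B_1$ large and then $B_2$ large, the functions
\[
v=\varphi_0-\varphi+t\varphi_t+B_1t^2,\qquad v_0=\varphi-\varphi_0+B_2t-B_1t^2
\]
satisfy
\begin{align*}
&Lv\ge c\cE,&&0\le v\le C_1K^2t^2&&\text{for }t\le\tfrac12,\\
&Lv_0\le-c\cE,&&t\le v_0\le Ct&&\text{for }t\le1 .
\end{align*}
The bound on $v$ uses $\varphi_0-\varphi+t\varphi_t=\int_0^ts\,\varphi_{tt}(s)\,ds$. The barrier $v_0$ is of the type introduced by B. Guan \cite{BG}.

\emph{Dyadic pieces.} Fix a chart, a point $z_*\in B_1$ and a real unit direction $e$. Let $q=D_eu|_{t=0}$, and let $q^r$ be its mollification at scale $r$ by an even kernel. On $B_2$,
\[
|q^r-q|\le Cr\varpi(r),\qquad |D^2q^r|\le C\varpi(r)/r .
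\]
For $l\ge1$ put $r_l=2^{-l}\delta$, $t_l=r_l/K$ and $q_l=q^{r_l}-q^{r_{l-1}}$. Then
\[
|q_l|\le m_l:=Cr_l\varpi(r_l),\qquad |Lq_l|\le Cm_lr_l^{-2}\cE .
\]
For $t\le t_l$ define
\[
\tilde w_l=q_l+C_2\,m_lr_l^{-2}\big((C_1+3)K^2t_l\,t-v\big).
\]
If $C_2\ge1$ is large, independently of $l$, then $L\tilde w_l\le0$. Also $\tilde w_l\ge q_l$, and $\tilde w_l>m_l$ at $t=t_l$. Let $w_l=\min(\tilde w_l,m_l)$ for $t\le t_l$, and $w_l=m_l$ for $t\ge t_l$. Then
\begin{equation}\label{wl}
q_l\le w_l\le q_l+CK\varpi(r_l)\,t\qquad(0\le t\le1).
\end{equation}
At every interior point, $w_l$ is touched from above by a smooth function $w$ with $Lw\le0$.

\emph{Comparison.} On $\{|z-z_*|\le1\}\times[0,1]$ consider
\[
H=D_eu-q^\delta-\sum_{l=1}^Jw_l-C_3|z-z_*|^2-C_4v_0 .
\]
By \eqref{wl}, $q^\delta+\sum w_l\ge q^{r_J}$. In view of Proposition \ref{grad}, we may take $C_3$ so large that $H\le Cr_J$ on the boundary of this set whenever $C_4\ge C_3$. By \eqref{dF},
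\[
L(D_eu-q^\delta-C_3|z-z_*|^2)\ge-C_\delta\cE .
\]
So $H$ has no interior maximum if $C_4$ is large, depending on $\delta$ but not on $J$ or $K$. Hence $H\le Cr_J$ throughout. Put $z=z_*$, use \eqref{wl}, and let $J\to\infty$. This gives
\[
D_eu(t,z_*)-q(z_*)\le t\Big(C_\delta+CK\sum_{l\ge1}\varpi(r_l)\Big).
\]
Divide by $t$ and let $t\to0$. Since $e$ is arbitrary, \eqref{mixed} follows.
\end{proof}

\section{Global $C^{1,1}$ estimate}

We treat the space directions first. No strict positivity of the endpoints enters the constants here. On the unit disc let $\sigma$ be the probability measure
\[
d\sigma=\frac1{2\pi}\Big(1+\frac12\cos2\theta\Big)\,dr\,d\theta,\qquad\zeta=re^{\sqrt{-1}\theta}.
\]
It is invariant under $\zeta\mapsto-\zeta$, and $\int|\zeta|^2d\sigma=\frac13$ and $\int\zeta^2d\sigma=\frac1{12}$.

\begin{lem}\label{disc}
If $w$ is real and smooth near the closed unit disc, then
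\[
\Big|\frac{d}{ds}\Big|_{s=1}s^{-2}\!\int\big(w(s\zeta)-w(0)\big)\,d\sigma\Big|\le C\int\big|w_{\zeta\bar\zeta}(\zeta)-w_{\zeta\bar\zeta}(0)\big|\,d\sigma .
\]
\end{lem}

\begin{proof}
Write $\langle\cdot\rangle_r$ for the mean over $|\zeta|=r$. Let $a(r)=\langle w-w(0)\rangle_r$, $b(r)=\langle w\cos2\theta\rangle_r$ and $q=\Delta w-\Delta w(0)$. The derivative in question equals
\[
\int_0^1\big[(ra'-2a)+\tfrac12(rb'-2b)\big]\,dr .
\]
We have $(ra')'=r\langle\Delta w\rangle_r$ and $(r^3b'-2r^2b)'=r^3\langle q\cos2\theta\rangle_r$. Integrating, and using $\int_0^1s(1+2\log s)\,ds=0$, we get
\[
ra'-2a=\int_0^rs\Big(1+2\log\frac sr\Big)\langle q\rangle_s\,ds,\qquad
rb'-2b=\frac1{r^2}\int_0^rs^3\langle q\cos2\theta\rangle_s\,ds .
\]
Both are bounded by $C\int_0^1\langle|q|\rangle_s\,ds\le2C\int|q|\,d\sigma$.
\end{proof}

\begin{pro}\label{hess}
We have
\[
\sup_{\Mb}|\nabla^2\varphi|\le C\big(1+\max_j\sup_M|\nabla^2\varphi_j|\big),
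\]
where $C$ depends only on $M$, $p$ and upper bounds for $\|k\|_{C^2}$ and $\|\varphi_j\|_{C^1}$.
\end{pro}

\begin{proof}
By Proposition \ref{grad}, $|\nabla\varphi|\le C$. For $v=he\in\mathbb C^n$ with $|e|=1$ and $h>0$, put
\[
W(t,z,v)=\int\big(u(t,z+\zeta v)-u(t,z)\big)\,d\sigma(\zeta).
\]
Since $\sigma$ is even, $|W|\le Ch^2\sup_{|z'-z|\le h}|D^2u(t,z')|$, and
\begin{equation}\label{lim}
h^{-2}W=\tfrac13u_{e\bar e}+\tfrac1{12}\re u_{ee}+O(h^2)\qquad(h\to0).
\end{equation}
Here $u_{e\bar e}>0$, and we are free to multiply $e$ by a phase. So the maximum over $e$ of the limit in \eqref{lim} is at least $c|D^2u|$.

Let $\beta=\min\{1,2(p-n)\}$. Take $\Psi$ from \eqref{Psi}, with $\Theta$ to be fixed in Step 1. Choose $h_0\le1$ so that $h_0(|D\Psi|+A|D\psi|)\le\frac14$ on $B_3$. Maximize
\[
Z=(1+h^\beta)\,h^{-2}W\,e^{-\Psi}
\]
over all charts, $0\le t\le1$, $|z|\le2$, $|e|=1$ and $0\le h\le h_0$, using \eqref{lim} at $h=0$. The maximum is positive. It is not attained at $h=0$, by \eqref{lim} and $\beta<2$. Let it be attained at $P=(t,z)$ and $v=he$, and put $\cW=h^{-2}W$ there. It suffices to bound $\cW$ as in the statement, and we may assume $\cW\ge1$.

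\emph{Step 1: boundary cases.} The bound is immediate if $t\in\{0,1\}$ or $h=h_0$.

Suppose $|z|=2$. Then $\cW\le C|D^2u(t,z')|$ for some $z'$ with $|z'-z|\le h_0$. The point $z'$ lies in $B_1$ in another chart. Compare the maximum of $Z$ with its values at that point, in that chart, for $h=0$. Since $A|\psi(t,z')-\psi(t,z)|\le1$, we obtain
\[
\cW\le C_0e^{-3\Theta}\cW+C,
\]
with $C_0$ depending only on the charts. We fix $\Theta$ so that $C_0e^{-3\Theta}\le\frac12$, and this case is finished. From now on the maximum is interior in $t$, $z$ and $h$.

\emph{Step 2: variation of the size.} Put $\mu=u_{e\bar e}(P)$ and $X(\zeta)=u_{e\bar e}(t,z+\zeta v)$. The condition $\partial_hZ=0$ says that
\[
\frac{d}{ds}\Big|_{s=1}s^{-2}W(t,z,sv)=-\frac{\beta h^\beta}{1+h^\beta}\,W .
\]
Applying Lemma \ref{disc} to $w(\zeta)=u(t,z+\zeta v)$, we get
\begin{equation}\label{size}
h^\beta\cW\le C\int|X-\mu|\,d\sigma .
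\end{equation}

\emph{Step 3: variation of the point.} The function $\log\big(h^2/(1+h^\beta)\big)$ is concave in $\log h$. Let $m\in[1,2]$ be its slope at our value of $h$. Let $\chi$ be holomorphic and affine in $(z^0,z)$, with $\chi(P)=0$ and $\chi_a=-2\Psi_a(P)/m$. Regard $\widetilde W=W(t,z,e^\chi v)$ as a function of $(z^0,z)$ near $P$. Maximality and concavity give
\[
\widetilde W\le h^2\cW\exp\big(\Psi-\Psi(P)+m\re\chi\big).
\]
Equality holds at $P$, where the exponent has a critical point. Hence $L\widetilde W\le-h^2\cW\cE$ at $P$, by \eqref{Psi}.

For fixed $\zeta$, the map $\Gamma_\zeta(z^0,z)=(z^0,z+\zeta e^\chi v)$ is holomorphic. Its differential at $P$ is $I+\zeta\,v\otimes\partial\chi$. This has determinant $1+\zeta\ell$ and sends $e$ to $(1+\zeta\ell)e$, where $\ell=\chi_iv^i$ and $|\ell|\le\min\{\frac12,Ch\}$.

Let $Y=Y(\zeta)>0$ be the complex Hessian of $u\circ\Gamma_\zeta$ at $P$, written in a $G(P)$-orthonormal basis with first vector $e/\sqrt\mu$. Then $L\widetilde W=\int\tr Y\,d\sigma-N$. Thus
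\begin{gather}
\int\tr Y\,d\sigma+h^2\cW\cE\le N,\label{trY}\\
\mu\,Y_{1\bar1}=|1+\zeta\ell|^2X,\qquad \det Y=|1+\zeta\ell|^2\,\frac{\det G(t,z+\zeta v)}{\det G(P)} .\label{Y}
\end{gather}
In particular,
\begin{equation}\label{Xmu}
\int X\,d\sigma\le4N\mu .
\end{equation}

\emph{Step 4: conclusion.} Write $k$ for $k(P)$. By \eqref{dF}, $\sqrt k$ is uniformly Lipschitz in $z$. So there is $c_1\in(0,1]$ with the following property: if $h^2\le c_1k$, then $|D^2\log F|\le C/k$ on the disc $\{z+\zeta v:|\zeta|\le1\}$.

Suppose first that $h^2>c_1k$. By \eqref{size} and \eqref{Xmu}, $\mu\ge ch^\beta$. Then \eqref{amgm} and $\beta\le2(p-n)$ give
\[
\cE\ge c\,h^{(\beta-2p)/n}\ge c\,h^{-2}.
\]
Now \eqref{trY} gives $\cW\le C$.

Suppose next that $h^2\le c_1k$. Since $\sigma$ is even, \eqref{Y} and \eqref{ma} give $\int\log\det Y\,d\sigma\ge-Ch^2/k$. Put $R(Y)=\tr Y-N-\log\det Y\ge0$. Then \eqref{trY} becomes
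\begin{equation}\label{RY}
\int R(Y)\,d\sigma+h^2\cW\cE\le Ch^2/k .
\end{equation}
Looking at eigenvalues, we see that $\|Y-I\|\le C\big(R(Y)+\sqrt{R(Y)}\big)$. So $\int\|Y-I\|\,d\sigma\le Ch/\sqrt k$. By \eqref{Y},
\[
|X-\mu|\le\mu\|Y-I\|+ChX .
\]
Combining this with \eqref{size} and \eqref{Xmu}, we find $h^\beta\le C\mu h/\sqrt k$. As $\beta\le1$ and $h\le\sqrt k$, it follows that $\mu\ge ck^{\beta/2}$. Then \eqref{amgm} gives
\[
\cE\ge c\,k^{(\beta/2-p)/n}\ge c/k,
\]
and \eqref{RY} gives $\cW\le C$.
\end{proof}

We turn to the time direction. Put $\alpha=\varphi_{tt}>0$. Let $T$ be the matrix $\partial_tG$, written in a $G$-orthonormal basis with first vector $\partial_0/\sqrt\alpha$. Differentiating \eqref{ma} gives
\begin{equation}\label{La}
\tr T=(\log F)_t,\qquad T_{0\bar0}=\alpha_t/\alpha,\qquad L\alpha=|T|^2+(\log F)_{tt}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
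Assume first that the data are smooth and $F>0$. Suppose that $\alpha-\psi$ has an interior maximum at which $\alpha\ge1$. There $|\alpha_t|=|\psi_t|\le C$, by \eqref{phit}. As in \cite{GTW}, we use $|T|^2\ge\frac1n(\tr T-T_{0\bar0})^2$ to get
\[
L\alpha\ge p\,\frac{k_{tt}}k+\Big(\frac{p^2}n-p\Big)\frac{k_t^2}{k^2}-\frac{2p}{n}\,\frac{|k_t\alpha_t|}{k\alpha}\ge-\frac Ck .
\]
On the other hand, $-L\psi\ge\frac12\cE\ge c\,\alpha^{1/n}/k$ by \eqref{amgm}. So $\alpha\le C$ at that point. Therefore
\[
\sup_{\Mb}\alpha\le\sup_{\partial\Mb}\alpha+C .
\]
Proposition \ref{bdry} with $\epsilon=\frac12$ now gives $\alpha\le C$. Proposition \ref{hess} bounds $\nabla^2\varphi$, and $|u_{0\bar j}|^2\le\alpha\,u_{j\bar j}$ bounds $\nabla\varphi_t$. This proves the estimate for smooth data.

For general data, mollify $\varphi_j$ and $k=F^{1/p}$ with a partition of unity. For $k$, first shrink the $t$-interval slightly, and add a small positive constant at the end. Then average over the closure of the Reeb flow, which is a torus preserving the Sasakian structure. This gives smooth basic data with uniform bounds, and the endpoints converge in $C^2$. A subsequence of the solutions from Theorem A converges in $C^1$ to a function satisfying the $C^{1,1}$ bound. The limit solves \eqref{ma}, because the Monge-Amp\`ere operator is continuous under uniform limits \cite{BT}.

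For uniqueness, let $\varphi$ and $\varphi'$ be two solutions. Put $\varphi^\delta=(1-\delta)\varphi'+\delta B't^2$ with $B'$ large. By concavity of $\det^{1/N}$, the determinant in \eqref{ma} for $\varphi^\delta$ exceeds that for $\varphi$ by at least $c\delta^N$. Hence $a^{a\bar b}(\varphi^\delta-\varphi)_{a\bar b}\ge c\delta^N$ almost everywhere, for a bounded matrix $(a^{a\bar b})\ge0$. By Bony's maximum principle \cite{Bo}, a $C^{1,1}$ function with this property has no interior maximum. Letting $\delta\to0$ gives $\varphi'\le\varphi$, and the reverse inequality follows by symmetry.
\end{proof}

\section{Applications to geodesics with rough endpoints}

A \emph{subgeodesic} is a continuous basic function $w$ on $\Mb$ such that $\rho+w$ is plurisubharmonic in $(z^0,z)$ in every chart. The \emph{weak geodesic} joining $\varphi_0$ and $\varphi_1$ is the supremum of all subgeodesics $w$ with $w(\cdot,j)\le\varphi_j$ for $j=0,1$. If the endpoints change by at most $\delta$ in the sup norm, then so does the geodesic.

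Let $\varphi_0,\varphi_1\in\mathcal H$, and let $\varphi^\epsilon$ solve \eqref{eq} with $F=\epsilon<1$. Then $\varphi^\epsilon$ competes in the supremum. Conversely, let $w$ be any competitor and put $\delta=\epsilon^{1/N}$. At an interior maximum of $(1-\delta)w+\delta t^2-\varphi^\epsilon$ we would have $\epsilon\ge2\delta^N$, which is false. So $w\le\varphi^\epsilon+C\delta$. Thus $\varphi^\epsilon$ converges uniformly to the weak geodesic, which is therefore the geodesic of \cite{GZ}.

\begin{pro}\label{time}
Let $\varphi_0,\varphi_1\in\mathcal H$ and $\Lambda=1+\max_j\sup|\nabla^2\varphi_j|$. Their geodesic satisfies, almost everywhere,
\[
|\nabla^2\varphi|\le C\Lambda,\qquad \varphi_{tt}\le\frac{C\Lambda}{t(1-t)},\qquad|\nabla\varphi_t|^2\le\frac{C\Lambda^2}{t(1-t)},
\]
where $C$ depends only on $M$ and an upper bound for $\|\varphi_j\|_{C^1}$.
\end{pro}

\begin{proof}
We prove the bounds for $\varphi=\varphi^\epsilon$ with $\epsilon$ small. The first is Proposition \ref{hess}, and the third follows from the other two.

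Write $|\partial f|_G^2=u^{a\bar b}f_af_{\bar b}$. Since $\alpha_a=\partial_tu_{a\bar0}$, we have
\[
|T|^2\ge2\sum_a|T_{a\bar0}|^2-T_{0\bar0}^2=2|\partial\alpha|_G^2/\alpha-\alpha_t^2/\alpha^2 .
\]
So \eqref{La} and the Cauchy-Schwarz inequality give
\begin{equation}\label{loga}
L\log\alpha\ge|\partial\log\alpha|_G^2-\frac{(\log\alpha)_t^2}{\alpha}\ge0 .
\end{equation}

\emph{Step 1.} At the maximum of $\log\alpha-\psi+2\log(t(1-t))$, \eqref{loga} and \eqref{Lpsi} give $\cT\le4\cS/(t(1-t))^2$. By \eqref{schur}, $\alpha\cS\le C\Lambda\cT$. Hence $\alpha\le C\Lambda/(t(1-t))^2$ everywhere. In particular, $\alpha\le C\Lambda$ at $t=\frac12$.

\emph{Step 2.} By Theorem \ref{T1} there is $C_*\ge1$, independent of $\epsilon$, which bounds $\alpha$, $|\varphi_t|$ and $|\nabla\varphi|$. Constants $C'$ may depend on $C_*$. On $0\le t\le\frac12$ consider
\[
Q=\log\alpha+\log b-\delta\psi,\qquad b=t+t^2+1/C_*,\quad 0<\delta\le1 .
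\]
Suppose that $Q$ has an interior maximum at which $\alpha\ge1$. There $\partial\log\alpha=\delta\,\partial\psi-\partial\log b$. Since $|\partial\psi|_G^2\le C'\cE$, it follows that
\[
|\partial\log\alpha|_G^2\ge(b'/b)^2\cS-\tfrac\delta4\cE-C'\delta\cS,\qquad(\log\alpha)_t^2\le C' .
\]
Also $L\log b=\big(2/b-(b'/b)^2\big)\cS$, and $b\le2$. By \eqref{loga} and \eqref{Lpsi},
\[
0\ge LQ\ge\tfrac\delta4\cE+(1-C'\delta)\cS-C' .
\]
Fix $\delta\le1/C'$. Since $\cE\ge N\epsilon^{-1/N}$, this inequality is impossible for small $\epsilon$.

So the maximum of $Q$ occurs where $\alpha\le1$, or at $t=0$, or at $t=\frac12$. In each case $\alpha b\le C\Lambda$ there, with $C$ independent of $C_*$. Hence $\alpha\le C\Lambda/t$ for $t\le\frac12$. The other half of the interval is symmetric.
\end{proof}

To reach rough endpoints we need the following lemma, which is proved in the appendix.

\begin{lem}\label{approx}
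Let $0<a\le2$. Let $f$ be basic with $\omega_f\ge0$, of class $C^{0,a}$ if $a\le1$ and of class $C^{1,a-1}$ if $a>1$. For small $r>0$ there is $f^r\in\mathcal H$ with
\[
|f^r-f|\le Cr^a,\qquad|\nabla f^r|\le C(1+r^{a-1}),\qquad|\nabla^2f^r|\le Cr^{a-2}.
\]
Here $C$ depends only on $M$, $a$ and the norm of $f$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $a=\gamma$ in (1), and $a=1+\gamma$ in (2) and (3). Let $\varphi^r$ be the geodesic joining the approximations of $\varphi_0,\varphi_1$ from Lemma \ref{approx}. Then $|\varphi^r-\varphi|\le Cr^a$. In particular, $\varphi$ is a subgeodesic with the prescribed boundary values.

In case (1), Proposition \ref{grad} gives $|\nabla\varphi^r|\le Cr^{\gamma-1}$. Choosing $r$ comparable to the distance between two points gives the H\"older bound in space. For the time direction, let $b=\sup|\varphi_1-\varphi_0|$. Both $\varphi_0-bt$ and $\varphi_1-b(1-t)$ are competitors, so convexity gives $|\varphi_t|\le b$.

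In case (2), Proposition \ref{time} applies with $\Lambda\le Cr^{\gamma-1}$ and a uniform constant. So a second difference of $\varphi$ with increment $y$ is at most $Cr^{1+\gamma}+Cr^{\gamma-1}|y|^2$. This holds for spatial increments, uniformly in $t$, and for all increments on compact subsets of $M\times(0,1)$. With $r=|y|$ we get the bound $C|y|^{1+\gamma}$, which characterizes $C^{1,\gamma}$.

In case (3), $\Lambda$ stays bounded, and we let $r\to0$ in Proposition \ref{time}.
\end{proof}

\section{Examples}

Let $M$ be quasi-regular. Then some Reeb-invariant open set is a trivial circle bundle over a ball in $\mathbb C^n$. Compactly supported functions on this ball are basic functions on $M$. Given $R>0$, we can shrink the ball, change coordinates linearly and subtract a pluriharmonic function from $\rho$ so that the ball is $B_R$ and
\[
\tfrac12b|z|^2\le\rho+\tfrac14bR^2\le2b|z|^2
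\]
for some $b>0$. Then $\rho\le-c$ on $B_{R/4}$, and $\rho\ge c$ near $\partial B_R$. Write $z=(z^1,z')$.

The next lemma locates the geodesic by means of harmonic measure. Xiao and Yao \cite{XY} used this mechanism, with the same kind of gluing, to produce degenerate metrics along K\"ahler geodesics.

\begin{lem}\label{plant}
Let $v_0,v_1,v_*$ be Lipschitz subharmonic functions near $\{|z|\le R\}\subset\mathbb C$, with $v_*\le\min(v_0,v_1)$. Let $v_*$ and $\tau$ be harmonic on a domain $\Omega\subset\{|z|<R/4\}$, with $0<\tau<1$. Suppose that at all but finitely many points of $\partial\Omega$, the function $\tau$ has a limit $j\in\{0,1\}$ and $v_*=v_j$.

Then there are basic $\varphi_j$ with $\omega_{\varphi_j}\ge0$, as regular as $v_j$, and with $\omega_{\varphi_j}>0$ if $v_j$ is $C^2$ and $\Delta v_j>0$. Their geodesic satisfies
\begin{equation}\label{second}
\varphi(q,0)-2\varphi(q,\tau(z))+\varphi(q,2\tau(z))\ge c\,(v_0-v_*)(z)
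\end{equation}
whenever $z\in\Omega$, $\tau(z)\le\frac12$, and $q\in M$ lies over $(z,0)$.
\end{lem}

\begin{proof}
For $j\in\{0,1,*\}$ put
\[
\varphi_j=\Max_d\big(c(v_j(z^1)+|z'|^2),\,\rho\big)-\rho .
\]
For small $c$ and $d$, this function has compact support in $B_R$, and $\rho+\varphi_j=c(v_j+|z'|^2)$ on $B_{R/4}$. The positivity statements follow from the properties of $\Max_d$.

The function $\varphi_*$, taken independent of $t$, is a competitor. So $U(t,z)=(\rho+\varphi)(t,z,0)$ satisfies $U\ge cv_*$ on $\Omega$. Locally $\tau=f+\bar f$ with $f$ holomorphic. Hence $U(\tau(z),z)-cv_*(z)$ is subharmonic on $\Omega$. It is bounded, and it tends to $0$ at all but finitely many boundary points. So $U(\tau(z),z)=cv_*(z)$. Since $U(0,z)=cv_0(z)$, this gives \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(1) Near $z=1$ write $z=e^{-\sqrt{-1}\zeta}$, with $\zeta=x+\sqrt{-1}y$ and $r=|\zeta|$. Thus $y=\log|z|$. Average $\varpi(rs)$ over $s\in(\frac12,1)$ against a smooth bump. This gives $\varpi_1$ with $\varpi/2\le\varpi_1\le\varpi$ and $|r^l\varpi_1^{(l)}|\le C_l\varpi$.

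Let $f=\delta r\varpi_1(r)\theta(r)$. Here $\delta>0$ is small, and $\theta\ge0$ is a cutoff equal to $1$ for $r\le\frac14$ and to $0$ for $r\ge\frac12$. With $E(s)=\frac12(e^{2s}-1)-s\ge0$, set
\[
v_0=y+E(y-f),\qquad v_1=\log2+\tfrac12\big(\tfrac14|z|^2-1\big),\qquad v_*=\max(\log|z|,-1).
\]
Where $f=0$ we have $v_0=\frac12(|z|^2-1)$, so $v_0$ is defined on all of $\mathbb C$. Clearly $v_*\le\min(v_0,v_1)$.

The difference
\[
w=v_0-\tfrac12(|z|^2-1)=-f\int_0^1E'(y-sf)\,ds
\]
satisfies $|D^lw|\le C\delta r^{2-l}\varpi(r)$ for $l\le3$. Since $\varpi$ is concave, $w\in C^{2,\varpi}$. Also $\Delta v_0>0$ if $\delta$ is small.

Take $R=12$ and $\Omega=\{f<y<\log2\}$. Let $\tau$ be harmonic on $\Omega$, equal to $0$ on $\{y=f\}$ and to $1$ on $\{|z|=2\}$. Then Lemma \ref{plant} applies.

We use the Beurling-Ahlfors estimate \cite[Theorem IV.6.2]{GM}. Suppose that in a Jordan domain, for each $r\in(|\zeta_0|,r_1)$, an arc of $\{|\zeta|=r\}$ of angle $\vartheta(r)$ separates $\zeta_0$ from a boundary set contained in $\{|\zeta|\ge r_1\}$. Then the harmonic measure of this set at $\zeta_0$ is at most
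\[
\frac8\pi\exp\Big(-\pi\int_{|\zeta_0|}^{r_1}\frac{dr}{r\vartheta(r)}\Big).
\]
For the domain $\Omega\cap\{r<\frac14\}$ we have $\vartheta=\pi-2\arcsin(\delta\varpi_1)\le\pi-\delta\varpi$. Hence, at $\zeta=\sqrt{-1}y$,
\[
\tau\le Cy\exp\Big(-\frac\delta\pi\int_y^{1/4}\frac{\varpi(r)}r\,dr\Big)=o(y)\qquad(y\to0).
\]
At the same points, $v_0-v_*=E(y-f)\ge y^2/4$. If $\varphi$ were in $C^{1,1}(\Mb)$, the left side of \eqref{second} would be $O(\tau^2)=o(y^2)$. This is a contradiction.

\smallskip
(2) Now write $1/z=\zeta=x+\sqrt{-1}y$. On the half strip $\Sigma=\{x>x_0,\ |y|<\pi/2\}$ put
\[
H=\re e^{-\zeta+1/\zeta},\qquad E=x^{-2}e^{-x},\qquad v_0=\int_0^1\max(H+sE,0)\,\kappa(s)\,ds,
\]
where $\kappa\ge0$ is a smooth bump on $(0,1)$ of mass one. As $H$ is harmonic and $E$ is convex, $v_0$ is subharmonic.

On $|y|=\pi/2$ we have $H=-(\frac\pi2+o(1))E$ as $x\to\infty$. So for large $x_0$, the function $v_0$ vanishes near the horizontal sides of $\Sigma$. Put $R=1/(4x_0)$, and extend $v_0$ by zero to the rest of the disc $|z|<2R$. We can write $v_0=E\,\chi(H/E)$ with $\chi$ smooth and affine outside $[-1,0]$. Hence each derivative of $v_0$ is bounded by $e^{-x}$ times a power of $x$. So $v_0$ is smooth at $z=0$ as well.

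Take $v_1=v_*=0$ and $\Omega=\Sigma\cap\{x>16x_0\}$. Let $\tau$ be the harmonic measure of the vertical side of $\Omega$. On $y=0$ we have $\tau\le Ce^{-x}$ and $v_0\ge H\ge e^{-x}$. So the left side of \eqref{second} is at least $c\tau$, at points where $\tau\to0$. But it would be $o(\tau)$ if $\varphi\in C^1(\Mb)$. It would also be $o(\tau)$ if $t\varphi_{tt}\to0$ uniformly, because it equals $\int_0^{2\tau}\min(t,2\tau-t)\,\varphi_{tt}\,dt$.

\smallskip
(3) This example is modeled on those of Wang \cite{Wa} and Pli\'s \cite{Pl}. Fix an integer $m\ge2$ with $\nu:=(m-1)n/p>m+1$, and let $s=|z|^2+(t-\frac12)^2$. Given $K>0$, choose a radial $V\in C_c^\infty(\mathbb C)$ with $V_{1\bar1}\ge-\frac12$ and $V_{1\bar1}(0)=K$. Let $0\le\chi\le1$ be a cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For small $\delta$ put $h^2=\delta^{m+1}$ and
\[
U=|z^1|^2+s^m+h^2\chi(s/\delta)V(z^1/h).
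\]

Where $s\le\delta$, the last term changes only the entry $U_{1\bar1}$. Where $\delta\le s\le2\delta$, we have $U_{1\bar1}=1+\chi V_{1\bar1}+o(1)$. The other entries of that row and column are $O(\delta^{m/2})$. The complementary block is that of $s^m$, which is comparable to $\delta^{m-1}I$, up to an error $O(\delta^m)$.

So for small $\delta$, $U$ is strictly plurisubharmonic where $s>0$. On $\{0<s\le2\delta\}$ we have $\det(U_{a\bar b})=s^{(m-1)n}E$. Here $E\ge c$, and the derivatives of $E$ of order $l\le2$ are at most $C_K(h^{-1}+s^{-1/2})^l$. It follows that $\det(U_{a\bar b})^{1/p}$ is $C^2$, with norm at most $C_K\delta^{\nu-m-1}$ on $\{s\le2\delta\}$. Choose $\delta=\delta(K)$ so that this is at most $1$.

With small fixed $c$ and $d$, define $\varphi=\Max_d(cU,\rho+ct^2)-\rho$ over $B_R$, and $\varphi=ct^2$ elsewhere. Then $\varphi$ is smooth and solves \eqref{eq} for some $F\ge0$. Its endpoints lie in $\mathcal H$ and do not depend on $K$. The norm $\|F^{1/p}\|_{C^2}$ is bounded independently of $K$. But $u_{1\bar1}=c(1+K)$ at $s=0$.
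\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{approx}]
We use Richberg's gluing method, as in \cite{De,BK}, followed by averaging. In the chart with index $\nu$, let $f_\nu+\rho$ be the mollification of $f+\rho$ at scale $r$ by a radial kernel. Then $\omega_{f_\nu}\ge0$, and for a suitable constant $C$,
\[
|f_\nu-f|\le d:=Cr^a,\qquad|\nabla f_\nu|\le C(1+r^{a-1}),\qquad|\nabla^2f_\nu|\le Cr^{a-2}.
\]
On overlaps, $|\nabla(f_\nu-f_{\nu'})|\le Cr^{a-1}$.

Choose cutoffs $0\le\theta_\nu\le1$, compactly supported in the sets $I\times B_3$, such that the sets $\{\theta_\nu=1\}$ cover $M$. They need not be basic. Put
\[
w=\Max_d\{f_\nu+5d\,\theta_\nu\}_\nu .
\]
An entry may be omitted outside the support of its cutoff, so $w$ is smooth on $M$. It satisfies the three required bounds. For the third, note that the Hessian of $\Max_d$ annihilates $(1,\dots,1)$. It therefore contributes $O(r^{2a-2}/d)=O(r^{a-2})$.

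For a unit vector $X\in\ker\eta$ put $H_Xw=\nabla^2w(X,X)+\nabla^2w(\Phi X,\Phi X)$. Locally, the projection along $\xi$ is a Riemannian submersion onto a K\"ahler manifold. So there is a universal $c_0>0$ such that a locally basic $w$ has $\omega_w\ge0$ exactly when $H_Xw\ge-c_0$ for all such $X$.

The function $\Max_d$ is convex, and its partial derivatives are nonnegative with sum one. Hence our $w$ satisfies $H_Xw\ge-c_0-Cd$. Average $w$ over the closure of the Reeb flow. This group preserves $f,g,\eta$ and $\Phi$, so the average $\bar w$ is basic and satisfies the same inequalities. For a large constant $C'$ and small $r$, the function $f^r=(1-C'd)\bar w$ lies in $\mathcal H$ and has the stated properties.
\end{proof}

\end{document}
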